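# AN UPPER BOUND ON THE DYNAMIC CRITICAL EXPONENT OF THE MODELS OF IRON-VANADIUM MAGNETIC SUPERLATTICE

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We prove lower bounds on the characteristic frequencies of the three-dimensional easy-plane Heisenberg model of Fe/V superlattices under its exact equations of motion. In zero field, the mean absolute frequency of the in-plane dynamic structure factor is at least $cL^{-3/2}$, for every wave vector and every ratio of the exchange constants. With the standard scaling hypotheses this gives $z\le 3/2$ and excludes the numerical estimate $z\approx2$. A second argument needs no dynamic scaling hypothesis. Along any twice continuously differentiable critical line in a perpendicular field, it gives $z\le3/2$ for the median frequency at almost every field, and for the linewidth at a generic field.

Keywords: phase transitions; critical dynamics; exponent inequalities; sum rules; finite-size scaling; easy-plane Heisenberg model.

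## 1. INTRODUCTION

In iron-vanadium superlattices the coupling between magnetic layers can be tuned by loading the vanadium with hydrogen. They therefore offer a way to test how critical behavior depends on the ratio $R$ of the interlayer to the intralayer exchange. The central dynamic quantity is the exponent $z$, defined at the critical point by

$$\omega_c\sim L^{-z},$$

where $\omega_c$ is the characteristic frequency and $L$ is the linear size of the system.

Murtazaev and Mutailamov [1] simulated the spin dynamics of an easy-plane model of the Fe₂/V₁₃ superlattice for $R=1.0$ and $0.7$ and $L\le20$. They obtained the rough estimate $z\approx2$, the value associated with the relaxational model A, and left the accurate value open.

Phenomenological theory assigns easy-plane magnets to model E, or to model F in a perpendicular field, and predicts $z=3/2$ in three dimensions [2–4]. The renormalization group also has a weak-scaling fixed point, at which the exponent of the order parameter exceeds $3/2$ [5]. Which fixed point is stable has remained disputed [6]. Spin dynamics on the simple cubic lattice gave $z=1.62(5)$ and was interpreted as weak scaling [7]. A recent simulation of the stochastic model E gave $z=1.51(14)$ [8]. The classical rigorous inequalities, such as $z\ge2-\eta$ [9] and $z\ge2$ [10], are lower bounds for stochastic relaxation. We know of no proved upper bound on $z$ for the precessional dynamics of a three-dimensional easy-plane magnet at its critical point.

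In this paper we obtain the bound $z\le3/2$ from the microscopic Hamiltonian in two independent ways. Theorem 1 concerns the setting of [1] and bounds the mean absolute frequency. Theorem 2 bounds the median frequency and the linewidth in a perpendicular field. Neither theorem assumes scaling, ergodicity or a hydrodynamic description. The hypotheses needed to translate them into exponents are stated in the corollaries.

The mechanism is dephasing by fluctuations of a conserved quantity, which is familiar from the theory of Bose condensates [11]. There it is derived for an ordered state with a well-defined phase. At a critical point the modulus of the order parameter fluctuates as strongly as the order parameter itself, and a different argument is needed.

## 2. MODEL

The iron atoms form bilayers. Each atom has four neighbors in its own bilayer, with coupling $J_\parallel=1$, and one in an adjacent bilayer, with coupling $R\in[-1,1]$. There are $N=L^3$ classical unit spins with periodic boundary conditions, and the Hamiltonian of [1] is

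$$H=-\frac12\sum_{j,k}J_{jk}\left(S_j^xS_k^x+S_j^yS_k^y\right).\tag{1}$$

We use only the following properties: $J_{jk}=J_{kj}$, $J_{jj}=0$, $|J_{jk}|\le1$, and every site has at most six neighbors, at least one of them with coupling 1. The simple cubic model of [7] is therefore covered as well.

Put

$$\psi_j=S^x_j+iS^y_j,\qquad s_j=S^z_j,\qquad b_j=\sum_kJ_{jk}\psi_k,\qquad M=\sum_js_j .$$

In a perpendicular field $h$ the Hamiltonian is $H_h=H-hM$. The equations of motion $\dot{\vec S}_j=-\vec S_j\times\partial H_h/\partial\vec S_j$ read

$$\dot\psi_j=i\,(s_jb_j-h\psi_j),\qquad \dot s_j=\operatorname{Im}(\bar\psi_jb_j).\tag{2}$$

They conserve $H$, $M$ and the product $\nu$ of the uniform measures on the spheres. Angle brackets denote the average over initial states with weight $e^{-H_h/T}d\nu$. At $h=0$ this is the canonical ensemble sampled in [1, 7], in which $M$ fluctuates from one initial state to another.

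## 3. INVESTIGATION METHOD

Let $f_j=e^{i\vec q\cdot\vec r_j}$ and define

$$A=A_{\vec q}=\sum_jf_j\psi_j,\qquad \chi=\frac{\langle|A|^2\rangle}{N}.$$

The wave vector is arbitrary and may depend on $L$, as in the choice $qL=2\pi$ of [1]. The normalized in-plane dynamic structure factor is the probability measure $\sigma$ given by

$$\langle\bar A(0)A(t)\rangle=N\chi\int e^{i\omega t}\sigma(d\omega).\tag{3}$$

At $h=0$ the measure $\sigma$ is even, because $s\to-s$ reverses time. For $\vec q\ne0$ it is the normalized sum $S_L+S_T$ of the two components measured in [1]. Indeed, the sum of the $xx$ and $yy$ correlation functions is the average of $\frac12[\bar A_{\vec q}A_{\vec q}(t)+A_{-\vec q}\bar A_{-\vec q}(t)]$. This expression is unchanged when the initial state is rotated about the $z$ axis, as is done in [1]. Its two terms have equal averages by the symmetry $(\psi,s)\to(\bar\psi,-s)$.

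We consider three characteristic frequencies:

$$\Omega=\int|\omega|\,d\sigma,\qquad \omega_c=\min\{w\ge0:\sigma([-w,w])\ge\tfrac12\},\qquad \Gamma=\tfrac12(\omega_+-\omega_-).$$

Here $\omega_\pm$ are the quartiles,

$$\omega_+=\min\{x:\sigma((x,\infty))\le\tfrac14\},\qquad \omega_-=\max\{x:\sigma((-\infty,x))\le\tfrac14\}.$$

The median frequency $\omega_c$ is the one used in [1, 3]. The linewidth $\Gamma$ does not change when the line is shifted, and it equals $\omega_c$ at $h=0$. We also write $m_n=\int\omega^nd\sigma$.

Our main tool is the joint distribution of the frequency and the conserved quantities. The flow (2) at $h=0$ defines a strongly continuous unitary group $U_t$ on $L^2(\nu)$. This group commutes with multiplication by $H$ and $M$. By the spectral theorem there is a finite positive measure $\rho^0(dE,dm,d\omega)$ such that

$$\int g(H,M)\,\bar A\,U_tA\,d\nu=\int g(E,m)\,e^{i\omega t}d\rho^0$$

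for every bounded measurable $g$. Define the probability measure

$$\rho_{T,h}\propto e^{-(E-hm)/T}\rho^0.\tag{4}$$

Its $(E,m)$ marginal is the law of $(H,M)$ in the Gibbs state weighted by $|A|^2$. By (2), the motion in a field is the zero-field motion followed by $\psi\to e^{-iht}\psi$, which is Larmor's theorem. Hence

$$\sigma\ \text{ is the law of }\ \omega-h\ \text{ under }\ \rho_{T,h}.\tag{5}$$

All the unknown dynamics is contained in the single measure $\rho^0$, which depends on neither $T$ nor $h$.

Now consider a $C^2$ curve $T(h)>0$ on an interval $I=[h_1,h_2]$. Put $\rho_h=\rho_{T(h),h}$, $\theta(h)=(1/T(h),\,h/T(h))$ and $X=(-E,m)$. The thermodynamic length [12] of the curve, in the weighted ensemble (4), is

$$\ell=\int_Iv(h)\,dh,\qquad v(h)^2=\operatorname{Var}_{\rho_h}(\theta'(h)\cdot X).$$

We write $\ell(h,h')$ for the length of the part between $h$ and $h'$. The following property of this length is standard.

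**Lemma 1.** *For a Borel set $B$ of frequencies let $p(h)=\rho_h(\omega\in B)$. Then*

$$\left|\arcsin(2p(h)-1)-\arcsin(2p(h')-1)\right|\le\ell(h,h').\tag{6}$$

*Proof.* The measures $\rho_h$ have the same null sets, so either $p$ is constant or $0<p<1$ throughout. By (4), $p'=\operatorname{Cov}_{\rho_h}(\theta'\cdot X,\mathbf 1_B)$, and therefore $|p'|\le v\sqrt{p(1-p)}$. Divide by $\sqrt{p(1-p)}$ and integrate. ∎

## 4. RESULTS

### 4.1. Static critical behavior

The estimates of this subsection hold at every temperature, and in particular at $T_c$.

The Hamiltonian (1) does not contain the $s_j$. Given all the $\psi_j$, the moduli $|s_j|$ are fixed and the signs of the $s_j$ are independent, with weights $e^{\pm h|s_j|/T}$. Consequently

$$0\le\langle M\mid\psi\rangle=\sum_j|s_j|\tanh\frac{h|s_j|}{T}\le\frac{hN}{T}\qquad(h\ge0),\tag{7}$$

$$\langle M^2\mid\psi\rangle=\sum_js_j^2\le N\qquad(h=0).\tag{8}$$

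In particular, $\chi_z=\langle M^2\rangle/N\le1$ in zero field, however large $\chi$ becomes.

We next integrate by parts, as in Mermin's classical form of the Bogoliubov inequality [13]. Let

$$V_j=s_j\left(\frac{\partial}{\partial S_j^x}+i\frac{\partial}{\partial S_j^y}\right)-\psi_j\frac{\partial}{\partial s_j},\qquad V_j\psi_j=0,\quad V_j\bar\psi_j=2s_j,\quad V_js_j=-\psi_j .$$

This operator is a combination of generators of rotations of spin $j$, so $\int V_jF\,d\nu=0$ for smooth $F$. Moreover $V_jH_h=-s_jb_j+h\psi_j=i\dot\psi_j$. Applying $V_j$ to $Fe^{-H_h/T}$ gives

$$\langle F\dot\psi_j\rangle=-iT\langle V_jF\rangle.\tag{9}$$

**Lemma 2.** *For all $T$ and $h$,*

$$m_2\le T(18+2|h|)/\chi.\tag{10}$$

*At $h=0$ one also has $m_2\ge\frac29e^{-24/T}/\chi$ and $m_4\le C/\chi$, with an absolute constant $C$.*

*Proof.* Take $F=\dot{\bar A}$ in (9), multiply by $f_j$ and sum. This gives

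$$N\chi\,m_2=\langle|\dot A|^2\rangle=T\sum_j\Big\langle\psi_j\bar b_j-2\sum_kJ_{jk}f_j\bar f_ks_js_k+2hs_j\Big\rangle,$$

and (10) follows.

Let $h=0$. By independence of the signs, $\langle|\dot A|^2\rangle=\sum_j\langle s_j^2|b_j|^2\rangle$. Choose $k$ with $J_{jk}=1$ and fix all spins except $j$ and $k$. The conditional density of these two spins relative to the uniform measure is at least $e^{-24/T}$. The uniform average of $s_j^2|b_j|^2$ is at least $\frac13\cdot\frac23$. This proves the lower bound on $m_2$.

By stationarity,

$$N\chi\,m_4=\langle|\ddot A|^2\rangle=-\sum_{j,k}\bar f_jf_k\,\langle\bar\psi_j^{(3)}\dot\psi_k\rangle,$$

where $\psi_j^{(3)}$ is the third time derivative. It is a uniformly bounded polynomial in the spins within graph distance three of $j$. Since $\dot\psi_k=is_kb_k$ is odd in $s_k$, the terms with $k$ farther away vanish. The sum is thus at most $CN$. ∎

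**Lemma 3.** *For every $C^2$ curve, $\ell\le K\sqrt N$, where $K$ depends only on the curve. If $T$ is constant and $I=[0,h_0]$, then $\ell\le h_0\sqrt N/T$.*

*Proof.* Let $x(h)=\int X\,d\rho_h$. Since $|E|\le3N$ and $|m|\le N$, we have $|x|\le4N$. By (4), $v^2=\theta'\cdot x'$. Integration by parts gives

$$\int_Iv^2dh=\big[\theta'\cdot x\big]_{h_1}^{h_2}-\int_I\theta''\cdot x\,dh\le4N\Big(|\theta'(h_1)|+|\theta'(h_2)|+\int_I|\theta''|\,dh\Big).$$

The first claim follows from $\ell^2\le|I|\int_Iv^2dh$.

At constant $T$ we have $\theta''=0$ and $\theta'\cdot x=T^{-1}\int m\,d\rho_h$. The weight $|A|^2$ depends only on $\psi$, so (7) bounds the boundary term by $h_0N/T^2$. This gives the second claim. ∎

No bound on the specific heat is needed in Lemma 3. The estimate therefore holds along the critical line itself, provided that line is $C^2$.

### 4.2. Dynamic critical behavior

We begin with zero field.

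**Theorem 1.** *Let $h=0$. For all $T>0$, $R\in[-1,1]$, $L$ and $\vec q$,*

$$\Omega\ \ge\ \Big(\frac23\Big)^{3/2}\Big(1-\frac{2\chi_z}{\chi}\Big)_+^{3/2}\frac{T}{\sqrt N}.\tag{11}$$

*Moreover, there is a constant $c(T)>0$, independent of $R$, $L$ and $\vec q$, such that*

$$\Omega\ge c(T)\,L^{-3/2}.\tag{12}$$

*Proof.* Write $\rho=\rho_{T,0}$. For a smooth real function $g$,

$$\sum_jf_jV_j\big(g(M)\bar A\big)=-g'(M)|A|^2+2Mg(M).$$

Also $\langle g(M)\bar A\dot A\rangle=iN\chi\int g(m)\,\omega\,d\rho$. Hence (9) yields the exact sum rule

$$\int g(m)\,\omega\,d\rho=T\int g'(m)\,d\rho-\frac{2T}{N\chi}\langle Mg(M)\rangle.\tag{13}$$

Take $g(m)=\sin\kappa m$ with $\kappa>0$. The left side of (13) is at most $\Omega$. By (8), $\int m^2d\rho\le N$, so

$$\int\cos\kappa m\,d\rho\ge1-\kappa^2N/2 .$$

Further, $\langle M\sin\kappa M\rangle\le\kappa N\chi_z$. With $a=1-2\chi_z/\chi$ we obtain

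$$\Omega\ge T\kappa\,(a-\kappa^2N/2).$$

For $a>0$ the choice $\kappa^2=2a/(3N)$ gives (11). For $a\le0$ there is nothing to prove.

If $\chi\ge4$, then $a\ge\frac12$, and (11) gives $\Omega\ge3^{-3/2}TN^{-1/2}$. If $\chi<4$, we use Hölder's inequality $m_2\le\Omega^{2/3}m_4^{1/3}$ and Lemma 2:

$$\Omega\ge m_2^{3/2}m_4^{-1/2}\ge c'(T)/\chi\ge c'(T)/4 .$$

The two cases give (12). ∎

When $\chi$ is large, the factor $a$ is close to one. At the critical temperatures $1.242$ and $1.155$ reported in [1], the coefficient of $a^{3/2}L^{-3/2}$ in (11) exceeds $0.67$ and $0.62$ respectively.

To pass to the exponent $z$ we use the usual finite-size scaling hypotheses [3] in a weak form. They are assumed at $T_c$, for fixed $qL$, along an increasing sequence of sizes with bounded consecutive ratios.

**(S)** $\chi\ge cL^{2-\eta}$ with $\eta<\frac12$.

**(D)** There are a nonincreasing function $F$ and positive constants $z,y_0,c_1,c_2$ such that, for all large $L$,

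$$c_1F(yL^z)\le\sigma(|\omega|>y)\le c_2F(yL^z),\qquad0<y\le y_0 .$$

Hypothesis (S) holds with a wide margin according to the static data: those of [1] give $2-\eta=\gamma/\nu\approx1.93$, and the accepted value is $\eta\approx0.038$ [14]. Hypothesis (D) says that the line shape scales, up to constant factors, below a microscopic frequency $y_0$. Nothing is assumed about the tail of $F$.

**Corollary 1.** *Under (S) and (D), $z\le3/2$ for every $R$.*

*Proof.* Hypothesis (D) implies $F\le1/c_1$. At $y=y_0$, Chebyshev's inequality, (10) and (S) give

$$c_1F(y_0L^z)\le m_2/y_0^2\le CL^{-(2-\eta)}.$$

Since $F$ is monotone and consecutive sizes have bounded ratios, it follows that $F(x)\le C\min(1,x^{-(2-\eta)/z})$. Therefore

$$\Omega=\int_0^\infty\sigma(|\omega|>y)\,dy\le c_2L^{-z}\int_0^{y_0L^z}F(x)\,dx+\frac{m_2}{y_0}\le C\big(L^{-z}+L^{-(2-\eta)}\big)\ln L .$$

As $2-\eta>3/2$, this contradicts (12) for large $L$ if $z>3/2$. ∎

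Hypothesis (D) is needed because a first moment could in principle be dominated by a weak high-frequency tail. We now remove this possibility by bounding quantiles directly.

The idea comes from statistics. By (4) and (5), the frequency acts as an estimator of the parameter $h$, and the linewidth is its error. An estimator can beat the information bound at exceptional parameter values, but not throughout an interval [15]. Part (a) below is also analogous to Wegner's estimate for random operators [16].

**Theorem 2.** *Let $T(h)$ be a $C^2$ curve on $I=[h_1,h_2]$ with length $\ell$, and evaluate all quantities at $(T(h),h)$. The following hold for all $R$, $L$ and $\vec q$.*

*(a) For every $w>0$, the Lebesgue measure of the set of fields with small median frequency satisfies*

$$\big|\{h\in I:\omega_c(h)\le w\}\big|\le8w\,(1+3\ell).\tag{14}$$

*(b) Put $D=h_2-h_1-2\sqrt{m_2(h_1)}-2\sqrt{m_2(h_2)}$. If $D>0$, there is $h\in I$ with*

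$$\Gamma(h)\ge\frac{\pi D}{6\ell}.\tag{15}$$

*Proof.* (a) Call $h$ slow if $\omega_c(h)\le w$. By (5) this means

$$\rho_h\big(\omega\in[h-w,h+w]\big)\ge\tfrac12 .$$

The slow fields form a closed set, since $\sigma$ depends weakly continuously on $h$.

Divide $I$ into at most $1+3\ell$ pieces of thermodynamic length at most $\frac13$, and fix a point $h_*$ in one piece. For every slow $h$ in that piece, Lemma 1 gives

$$\rho_{h_*}\big(\omega\in[h-w,h+w]\big)\ge\tfrac12\big(1-\sin\tfrac13\big)>\tfrac13 .$$

No three such windows can be pairwise disjoint. A maximal family of slow fields in the piece with mutual distances greater than $2w$ thus has at most two members. Every slow field in the piece lies within $2w$ of one of them, so these fields have measure at most $8w$. Summing over the pieces proves (14).

(b) Let $W_h=[h+\omega_-(h),\,h+\omega_+(h)]$, an interval of length $2\Gamma(h)$. We claim that $W_h$ and $W_{h'}$ intersect whenever $\ell(h,h')<\pi/3$.

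Suppose instead that $W_h$ lies strictly to the left of $W_{h'}$, and take $B=(-\infty,h+\omega_+(h)]$. By (5), $\rho_h(\omega\in B)\ge\frac34$ and $\rho_{h'}(\omega\in B)\le\frac14$. The left side of (6) is then at least $2\arcsin\frac12=\pi/3$, which is a contradiction.

Divide $I$ into $n=\lfloor3\ell/\pi\rfloor+1$ pieces of equal thermodynamic length, which is less than $\pi/3$. The intervals $W_h$ at the $n+1$ endpoints form a chain in which neighbors intersect.

Chebyshev's inequality gives $\omega_+\le2\sqrt{m_2}$ and $\omega_-\ge-2\sqrt{m_2}$. The first and last intervals of the chain are therefore separated by a gap of length at least $D$. The other $n-1\le3\ell/\pi$ intervals cover this gap, so one of them has length at least $\pi D/(3\ell)$. This proves (15). ∎

Part (a) treats the median frequency exactly as defined in [1], but it does not distinguish a broad line from a narrow line displaced from zero. Part (b) shows that the width itself obeys the bound.

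**Corollary 2.** *Suppose that the critical line $T_c(h)$ is $C^2$ on an interval $I$, and evaluate all quantities on this line.*

*(a) For almost every $h\in I$,*

$$\omega_c\ge L^{-3/2}(\ln L)^{-2}\quad\text{for all sufficiently large }L=2^k .$$

*(b) If $\chi\to\infty$ as $L\to\infty$ at each point of the line, then for all $h$ in a dense $G_\delta$ subset of $I$,*

$$\Gamma>L^{-3/2}(\ln L)^{-1}\quad\text{for infinitely many }L.$$

*At these fields the exponent $z$ defined from $\omega_c$, or respectively from $\Gamma$, is at most $3/2$ whenever it exists.*

*Proof.* (a) Take $w=L^{-3/2}(\ln L)^{-2}$ in (14). By Lemma 3, the exceptional set for $L=2^k$ has measure $O(k^{-2})$. The Borel–Cantelli lemma gives the claim.

(b) The condition $\omega_+(h)>x$ is equivalent to $\sigma((x,\infty))>\frac14$. This is an open condition on $h$, by weak continuity. The same holds for $\omega_-(h)<x$. Hence $\Gamma$ is lower semicontinuous in $h$, and the sets

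$$O_n=\bigcup_{L\ge n}\{h\in I:\Gamma(h)>L^{-3/2}(\ln L)^{-1}\}$$

are open in $I$.

Let $I'\subset I$ be any closed interval of positive length. By (10), $m_2\to0$ at its endpoints, so $D\ge|I'|/2$ for large $L$. Then (15) and Lemma 3 provide a field in $I'$ with $\Gamma\ge c(I')L^{-3/2}$. Every $O_n$ is therefore dense. By Baire's theorem their intersection is dense as well. ∎

The interval $I$ may be arbitrarily close to $h=0$. One can also stay at the zero-field critical temperature, which requires no information about the critical line. For constant $T$, (15) and the second part of Lemma 3 give

$$\sup_{0\le h\le h_0}\Gamma(h)\ \ge\ \frac\pi6\,\frac{T}{L^{3/2}}\left(1-\frac{2\sqrt{m_2(0)}+2\sqrt{m_2(h_0)}}{h_0}\right).\tag{16}$$

For example, take $h_0=L^{-0.9}$. The shift of $T_c$ is expected to be of order $h_0^2$, well inside the critical window $L^{-1/\nu}$. If (S) holds with $\eta<0.2$ at $h=0$ and $h=h_0$, then (10) shows that the bracket in (16) tends to one.

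Finally, the power of $L$ in these bounds cannot be improved as a statement about all temperatures. We have $\Omega\le\sqrt{m_2}$, $\omega_c\le\sqrt{2m_2}$ and $\Gamma\le2\sqrt{m_2}$. In a state with long-range order, $\chi\ge cN$ at the ordering wave vector, so (10) makes all three frequencies $O(L^{-3/2})$. At the critical point, the same second-moment estimate and (S) give the familiar lower bound $z\ge1-\eta/2$.

Table 1. The dynamic exponent of the in-plane order parameter in three dimensions.

| Source | System | Method | $z$ |
|---|---|---|---|
| [1] | Fe₂/V₁₃ model, $R=1.0,\ 0.7$ | spin dynamics | $\approx2$ |
| [7] | simple cubic lattice | spin dynamics | $1.62(5)$ |
| [8] | model E | stochastic simulation | $1.51(14)$ |
| [2–6] | model E | scaling, renormalization group | $3/2$ or larger |
| Corollary 1 | model (1), any $R$, $h=0$ | proof, given (S) and (D) | $\le3/2$ |
| Corollary 2(a) | model (1), any $R$, almost every $h$ | proof, given a $C^2$ critical line | $\le3/2$ |

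## 5. CONCLUSIONS

For the easy-plane model of iron-vanadium superlattices we have proved, with no additional hypothesis, that the zero-field mean absolute frequency is at least $cL^{-3/2}$, uniformly in $R$ and $\vec q$. Under the standard scaling hypotheses this implies $z\le3/2$. For almost every perpendicular field, the same inequality follows for the median frequency from smoothness of the critical line alone.

The estimate $z\approx2$ of [1] therefore cannot be the asymptotic scaling exponent of the line, and no change of the interlayer exchange can bring the model into class A. The value $1.62$ of [7] is likewise excluded as the asymptotic exponent of the whole in-plane line at fixed $qL$ in the canonical ensemble. Our proofs use the fluctuations of $M$, so they do not exclude weak scaling in an ensemble with fixed $M$.

We have not proved the equality $z=3/2$, nor that $z$ is independent of $R$. A bound on the median frequency at exactly $h=0$ that does not use dynamic scaling also remains open.
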